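\documentclass{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\Grig{{\mathfrak G}}
\newtheorem{assumption}{Standing assumption}

\begin{document}
\title{Engel groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\begin{abstract}
  We study Engel's identity ($[\cdots[[x,y],y],\dots,y]=1$ after
  sufficiently many steps) in groups of subexponential word growth.

  Grigorchuk's group is known not to be Engel. We construct, for every
  prime $p$, an infinite, two-generated, residually finite $p$-group
  that is Engel and has intermediate growth. Its growth can be brought
  below $\exp(n^{1-\varepsilon(n)})$ for any prescribed function
  $\varepsilon$ tending to $0$.

  These groups satisfy exactly the same two-variable iterated
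  identities as the class of finite $p$-groups. We also show that
  Grigorchuk's group is a limit of Engel groups of intermediate growth.

  The constructions are explicit, and the proofs use no computer
  calculation.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
A word $w=w(x,y)$ may be substituted into itself: put $w_0=x$ and
$w_{c+1}=w(w_c,y)$. Following Bartholdi~\cite{bartholdi:engel}, we say
that a group $G$ \emph{almost satisfies} the sequence $(w_c)$ if, for
each pair $g,h\in G$, one has $w_c(g,h)=1$ from some $c$ on. We then
call $w$ an \emph{iterated identity} of $G$; see
Erschler~\cite{erschler:iterated}. Thus $x^p$ is an iterated identity
precisely of the $p$-groups.

The iterates of the commutator $[x,y]=x^{-1}y^{-1}xy$ are the Engel
words
\[E_0=x,\qquad E_{c+1}=[E_c,y].\]
An element $h\in G$ is \emph{Engel} if for every $g\in G$ some
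$E_c(g,h)$ is trivial, and $G$ is \emph{Engel} if all its elements are.

If $G$ is generated by a finite set, its \emph{growth function} $v(n)$
counts the elements of length at most $n$. The growth is
\emph{intermediate} if $\log v(n)=o(n)$ while $v$ is bounded by no
polynomial. The basic example is the first Grigorchuk group $\Grig$, an
infinite $2$-group generated by a finite
automaton~\cite{grigorchuk:burnside,grigorchuk:growth}. It was a natural
candidate for a non-nilpotent Engel group, but Bartholdi proved that its
only Engel elements are those with $h^2=1$, and that the Gupta-Sidki
group has no non-trivial Engel element~\cite{bartholdi:engel}.

This leaves the question of whether subexponential growth forces an
Engel group to be nilpotent. Our main result is that it does not:
\begin{theorem}\label{thm:1}
  Let $p$ be a prime, and let $\varepsilon\colon\N\to[0,\infty)$ tend to
  $0$. There exists an infinite, two-generated, residually finite Engel
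  $p$-group whose growth function satisfies
  \[\log v(n)=o\big(n^{1-\varepsilon(n)}\big).\]
  In particular, there exist Engel groups of intermediate growth.
\end{theorem}
An infinite, finitely generated torsion group is not virtually
nilpotent, so the last sentence follows from the previous one and
Gromov's theorem~\cite{gromov}. The proof applies to other words than
the commutator, and determines all of them:
\begin{theorem}\label{thm:2}
  For a word $w(x,y)$, the following are equivalent:
  \begin{enumerate}
  \item $w$ is an iterated identity of the group constructed for
    Theorem~\ref{thm:1};
  \item $w$ is an iterated identity of every finite $p$-group;
  \item the exponent sum of $y$ in $w$ is zero, and that of $x$ is
    divisible by $p$.
  \end{enumerate}
\end{theorem}

\noindent The family that we construct also comes arbitrarily close to
Grigorchuk's group:
\begin{corollary}\label{cor:limit}
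  For every $R$ there is an Engel $2$-group of intermediate growth,
  generated by elements $a,b,c,d$, that has the same relations of length
  at most $R$ as $\Grig$ has on its standard generators.
\end{corollary}
So the failure of Engel's property in $\Grig$ is not a consequence of
any finite amount of information on its Cayley graph, even among groups
of intermediate growth. In Theorem~\ref{thm:automata} we obtain, for
every $e$, a finite automaton generating a $p$-group of intermediate
growth in which all elements of order at most $p^e$ are Engel.

Engel's property implies nilpotency for finitely generated groups under
a variety of additional hypotheses. It does so for solvable
groups~\cite{gruenberg}, for topologically finitely generated profinite
groups~\cite{wilson-zelmanov}, and for residually finite groups
satisfying a fixed law $E_c$~\cite{wilson}. By the last result, the
number of commutators needed in Theorem~\ref{thm:1} has to depend on the
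pair $g,h$.

The first finitely generated, non-nilpotent Engel groups are due to
Golod~\cite{golod}. They span algebras of exponential growth, and so have
exponential growth themselves. They are Engel because their
two-generated subgroups are nilpotent, a mechanism that is evidently not
available in Theorem~\ref{thm:1}.

Bartholdi stressed the need for explicit examples, and sought them among
groups acting on rooted trees~\cite{bartholdi:engel}. Engel elements of
weakly branch groups were then studied by Fern\'andez-Alcober, Noce and
Tracey~\cite{fnt}, and Gillibert showed that it is undecidable in general
whether a pair of elements of an automaton group is
Engel~\cite{gillibert}. The work closest to ours is that of
Petschick~\cite{petschick:engel}, who constructed finitely generated
Engel branch groups on trees of rapidly growing valency. To our
knowledge, no subexponential growth bound has been published for these
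groups, or for any other non-nilpotent Engel group.

Our proof draws on two existing ideas. An automorphism of a rooted tree
is described by its \emph{states}, the automorphisms that it induces on
subtrees. Petschick~\cite{petschick:period,petschick:engel} makes
\emph{each} state much shorter than the element, by using large
elementary abelian groups as alphabets and placing the non-trivial states
of the generators far apart. This gives small orders and Engel's
property. Grigorchuk~\cite{grigorchuk:growth,grigorchuk:p} makes the
\emph{sum} of the lengths of the states smaller than the length of the
element, using cyclic alphabets. This gives subexponential growth.

Each device works against the purpose of the other. Over large alphabets
there are too many elements of a given syllable length for Grigorchuk's
count, while over small ones Engel words lengthen faster than states
shorten. We use a tree along which the rank of the alphabet repeatedly
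climbs and then collapses to $1$, and we measure elements by two
different length functions. Neither of the two gains is lost on the
layers designed for the other, and elements need only be counted where
the alphabet is small.

The groups are defined in~\S\ref{ss:groups}. In~\S\ref{ss:criterion} we
give a criterion for Engel's property, valid in any finitely generated
group, and verify it. The growth is estimated in~\S\ref{ss:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spinal groups}\label{ss:groups}
Our groups are variants of the spinal groups
of~\cite{bartholdi-sunik,bgs}; we prove all that we need about them. Fix
a prime $p$ and put $B=(\Z/p)^2$. For every \emph{layer} $k\ge0$ we are
given
\begin{itemize}
\item a surjective homomorphism $\omega_k\colon B\to C_k$, where $C_k$ is
  either $B$ or $\Z/p$;
\item an integer $m_k\ge1$, defining the \emph{alphabet}
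  $X_k=C_k^{m_k}$;
\item distinct non-zero letters $y_{k,1},\dots,y_{k,m_{k+1}}\in X_k$.
\end{itemize}
We call $0$ and the $y_{k,i}$ the \emph{marked} letters of $X_k$. Let
$d_k\ge1$ be the least number of coordinates in which two distinct marked
letters differ. For $c\in C_k$, we write $c\,e_i$ for the element of
$X_k$ with $c$ in coordinate $i$ and zeros elsewhere.
\begin{assumption}
  For every $k$, the kernels of the $\omega_j$ with $j>k$ have trivial
  intersection.
\end{assumption}

Let $T_k$ be the rooted tree of finite words $x_kx_{k+1}\cdots$ with
$x_j\in X_j$. Automorphisms act on the right. If $g$ is an automorphism
of $T_k$ and $u$ is a word of length $\ell$, the \emph{state} $g@u$ is
the automorphism of $T_{k+\ell}$ given by $(uu')^g=u^g\,(u')^{g@u}$. One
has
\begin{equation}\label{eq:chain}
  (gh)@u=(g@u)\,(h@u^g).
\end{equation}

The group $X_k$ acts on $T_k$ by translating the first letter of a word
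and leaving the others unchanged. We denote this group of automorphisms
by $A_k$, and use the same notation for its elements as for those of
$X_k$. For $b\in B$, let $b_k$ be the automorphism of $T_k$ that fixes
the first letter and has states
\begin{equation}\label{eq:def}
  b_k@0=b_{k+1},\qquad b_k@y_{k,i}=\omega_{k+1}(b)\,e_i\in A_{k+1},\qquad
  b_k@x=1\text{ for unmarked }x.
\end{equation}
The map $b\mapsto b_k$ is a homomorphism, and is injective by the
standing assumption. Let $B_k$ be its image, and set
\[G_k=\langle A_k,B_k\rangle,\qquad G=G_0.\]
We generate $G_k$ by the union $S_k$ of the subgroups
$B_k,C_ke_1,\dots,C_ke_{m_k}$, and write $\|g\|$ for the corresponding
word length. The states at letters of the elements of $S_k$ belong to
$S_{k+1}$, so those of the elements of $G_k$ belong to $G_{k+1}$.

\begin{lemma}\label{lem:infinite}
  The map $g\mapsto g@0$ sends the stabilizer of $X_k$ in $G_k$ onto
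  $G_{k+1}$. The group $G$ is infinite.
\end{lemma}
\begin{proof}
  If $a\in A_k$ is the translation by $-y_{k,i}$, then
  $(a^{-1}b_ka)@0=\omega_{k+1}(b)e_i$. Also $b_k@0=b_{k+1}$. So the image
  contains $S_{k+1}$. The stabilizer has index at least $2$, whence
  $\#G\ge2^k$ for all $k$.\qed
\end{proof}

An \emph{expression} on layer $k$ is a formal product $W=f_1\cdots f_n$
of \emph{factors} in $A_k\cup B_k$; we speak of $A$-factors and
$B$-factors, and always omit trivial ones. Given $x\in X_k$, let $x_j$ be
the image of $x$ under $f_1\cdots f_{j-1}$, and set
\[W@x=(f_1@x_1)\cdots(f_n@x_n).\]
By~\eqref{eq:chain}, if $W$ represents $g$ then the expression $W@x$
represents $g@x$. Each map $x\mapsto x_j$ is a bijection of $X_k$, so
\eqref{eq:def} gives the following.
\begin{description}
\item[$(*)$] An $A$-factor of $W$ contributes nothing to the expressions
  $W@x$. A factor $b_k$ contributes $b_{k+1}$ to exactly one of them
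  and, for each $i$, contributes $\omega_{k+1}(b)e_i$ to exactly one of
  them.
\end{description}

\begin{lemma}\label{lem:short}
  Let $W$ have $n$ factors, all in $S_k$, and let $x\in X_k$. By
  multiplying together adjacent factors that lie in one of the subgroups
  making up $S_{k+1}$, we can shorten $W@x$ to at most
  $(n+d_k)/(d_k+1)$ factors.

  Consequently, set $L_\ell=\prod_{k<\ell}(d_k+1)$. If $g\in G$ and
  $\|g\|\le L_\ell$, then $g@u\in S_\ell$ for all words $u$ of length
  $\ell$.
\end{lemma}
\begin{proof}
  Only the indices $j$ for which $f_j\in B_k$ and $x_j$ is marked
  contribute to $W@x$. Split the sequence of these indices into maximal
  runs on which $x_j$ is constant, and let $r$ be the number of runs. The
  factors contributed by one run lie in a single one of the subgroups
  $B_{k+1},C_{k+1}e_i$, so $W@x$ shortens to at most $r$ factors.

  Between two consecutive runs the letter $x_j$ travels from one marked
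  letter to another. An $A$-factor in $S_k$ changes one coordinate, so
  this takes at least $d_k$ of them. Thus $n\ge r+(r-1)d_k$, which is the
  first claim.

  It follows that $\|g@x\|-1\le(\|g\|-1)/(d_k+1)$ for $g\in G_k$. By
  iteration, $\|g@u\|-1\le(\|g\|-1)/L_\ell<1$ in the situation of the
  second claim.\qed
\end{proof}

\begin{lemma}\label{lem:abelian}
  There is a homomorphism $G_k\to X_k\times B$ whose kernel contains no
  non-trivial element of $S_k$.
\end{lemma}
\begin{proof}
  The first component is the translation induced on $X_k$. For the
  second, let $\beta(W)\in B$ be the sum of the $B$-factors of an
  expression $W$ with factors in $S_k$. We must show that $\beta(W)=0$
  whenever $W$ represents the identity.

  We use induction on the number $n$ of factors, for all $k$ at once.
  The case $n\le1$ holds because $b\mapsto b_k$ is injective. If $n\ge2$,
  each $W@x$ represents the identity. By Lemma~\ref{lem:short} it can be
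  shortened, without changing $\beta$, to at most $(n+1)/2<n$ factors.
  Hence $\beta(W@x)=0$, and $\beta(W)=\sum_x\beta(W@x)=0$ by~$(*)$.\qed
\end{proof}

\subsection{The groups $G(\mathbf s)$}\label{ss:family}
We now specify the data. A \emph{block of height $s\ge0$} consists of
$s+p+1$ consecutive layers, with alphabets
\[\Z/p,\quad B,\ B^2,\ \dots,\ B^s,\quad
  \underbrace{\Z/p,\ \dots,\ \Z/p}_{p}.\]
For a sequence $\mathbf s=(s_1,s_2,\dots)$ of non-negative integers, we
place blocks of heights $s_1,s_2,\dots$ one after the other. Whenever
$C_k=B$ we take for $\omega_k$ the identity. The remaining choices are as
follows.

\emph{Climbing layers.} A layer with alphabet $B^m$, $1\le m<s$, needs
$m+1$ non-zero marked letters. Let $r_m$ be the least integer with
$p^{2r_m}\ge m+2$; note that $1\le r_m\le m$. Identify $B$ with the digits
in base $p^2$, the zero element with the digit $0$. The $i$th marked
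letter is obtained by writing $i$ with $r_m$ digits, repeating the result
$\lfloor m/r_m\rfloor$ times, and padding with zeros. For such a layer,
\begin{equation}\label{eq:distance}
  d_k\ge\lfloor m/r_m\rfloor,\qquad\text{which tends to $\infty$ with }m.
\end{equation}
Every other layer needs just one non-zero marked letter. We choose it in
a way that depends only on the alphabet.

\emph{Thin layers.} Each of the last $p+1$ layers of a block is followed
by the alphabet $\Z/p$. We call these layers \emph{thin}. Fix $p+1$
surjections $B\to\Z/p$ whose kernels are the $p+1$ subgroups of order $p$
of $B$. As $k$ runs through the thin layers of a block, we let
$\omega_{k+1}$ run through these surjections, in a fixed order. The map
$\omega_0$ plays no role.

The standing assumption holds, and we denote the resulting group by
$G(\mathbf s)$. It is generated by three elements, since $A_0\cong\Z/p$.
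For $p=2$ and $\mathbf s=(0,0,\dots)$, the formulas~\eqref{eq:def} are
the usual recursions for $\Grig$, with $S_0=\{1,a,b,c,d\}$.

The product of the sizes of the alphabets in a block of height $s$ is
\[N(s)=p^{\,s^2+s+p+1}.\]
We write $\ell_J$ for the number of layers in the first $J$ blocks, and
$N_J=N(s_1)\cdots N(s_J)$ for the number of words of length $\ell_J$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A criterion for Engel's property}\label{ss:criterion}
For a group $H$, put $\Phi(H)=H^p[H,H]$, and define $\Phi^0(H)=H$ and
$\Phi^{\ell+1}(H)=\Phi(\Phi^\ell(H))$. If $H$ is finitely generated, each
$H/\Phi^\ell(H)$ is a finite $p$-group. Given a word metric on $H$, set
\[\sigma_H(\ell)=\min\{\|g\|:1\ne g\in\Phi^\ell(H)\}\in\N\cup\{\infty\}.\]
\begin{definition}
  A finitely generated group $H$ is \emph{steep} if
  $\sigma_H(\ell)^{1/\ell}\to\infty$.
\end{definition}
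This does not depend on the finite generating set. Finite $p$-groups are
steep. The criterion rests on a comparison of two speeds: iterated words
descend the series $\Phi^\ell$ at linear speed, and their length
increases only exponentially.

\begin{lemma}\label{lem:descent}
  Let $w$ satisfy condition~3 of Theorem~\ref{thm:2}, let $q$ be a power
  of $p$, and let $g,h\in H$ with $h^q=1$. Then for all $\ell$
  \[w_{q\ell}(g,h)\in\Phi^\ell(H)\quad\text{and}\quad
    \|w_{q\ell}(g,h)\|\le|w|^{q\ell}\max(\|g\|,\|h\|),\]
  where $|w|$ is the length of $w$, taken to be at least $1$.
\end{lemma}
\begin{proof}
  The bound on the length is immediate by induction. Since the exponent
  sum of $y$ vanishes, $w$ is a product of conjugates of $x^{\pm1}$ by
  powers of $y$. The map $z\mapsto w(z,h)$ therefore preserves
  $\Phi^\ell(H)$. The quotient $\Phi^\ell(H)/\Phi^{\ell+1}(H)$ is a vector
  space over $\F_p$, on which $h$ acts by conjugation. On it, our map
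  induces the operator $P(h)$ for some $P\in\F_p[t,t^{-1}]$.

  Now $P(1)$ is the exponent sum of $x$, so $P(1)=0$ in $\F_p$. Hence
  $P^q$ is a multiple of $(t-1)^q=t^q-1$, and $P(h)^q=0$. Thus $q$
  iterations of the map carry $\Phi^\ell(H)$ into $\Phi^{\ell+1}(H)$.\qed
\end{proof}

\begin{proposition}\label{prop:criterion}
  A steep group $H$ is a residually finite $p$-group, and every word
  satisfying condition~3 of Theorem~\ref{thm:2} is an iterated identity
  of $H$. In particular, $H$ is Engel.
\end{proposition}
\begin{proof}
  The subgroups $\Phi^\ell(H)$ have finite index, and have trivial
  intersection because $\sigma_H(\ell)\to\infty$. For $h\in H$, the
  element $h^{p^\ell}$ lies in $\Phi^\ell(H)$ and has length at most
  $p^\ell\|h\|$. This is less than $\sigma_H(\ell)$ for large $\ell$, so
  the order $q$ of $h$ is a power of $p$.

  In the same way, Lemma~\ref{lem:descent} gives $w_{q\ell}(g,h)=1$ for
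  large $\ell$. All later iterates are trivial as well, since
  $w(1,h)=1$.\qed
\end{proof}

We now verify the criterion for the groups of~\S\ref{ss:groups}.
\begin{proposition}\label{prop:steep}
  We have $\sigma_G(\ell+1)>L_\ell$ for all $\ell$. If $s_j\to\infty$,
  then $G(\mathbf s)$ is steep.
\end{proposition}
\begin{proof}
  The group $G_k$ acts on $X_k$ through an elementary abelian $p$-group,
  so $\Phi(G_k)$ fixes $X_k$. By~\eqref{eq:chain}, each map $g\mapsto g@x$
  is a homomorphism $\Phi(G_k)\to G_{k+1}$. It therefore sends
  $\Phi^{j+1}(G_k)$ into $\Phi^j(G_{k+1})$. By induction, every
  $g\in\Phi^{\ell+1}(G)$ fixes all words $u$ of length $\ell$, and has
  states $g@u\in\Phi(G_\ell)$.

  Suppose moreover that $\|g\|\le L_\ell$. Then $g@u\in S_\ell$ by
  Lemma~\ref{lem:short}. But $\Phi(G_\ell)\cap S_\ell=\{1\}$ by
  Lemma~\ref{lem:abelian}. All these states are therefore trivial, and
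  $g=1$.

  For the second claim, fix $D\ge1$. By~\eqref{eq:distance}, the number
  of layers with $d_k<D$ in a block is bounded independently of the
  height of the block. As $s_j\to\infty$, the first $\ell$ layers meet
  only $o(\ell)$ blocks. So $L_\ell\ge D^{\ell-o(\ell)}$, and $D$ was
  arbitrary.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:1}}\label{ss:proof}
To estimate growth we change the length function. For $g\in G_k$, let
$\lambda(g)$ be the least number of $B$-factors in an expression for $g$;
the $A$-factors are now arbitrary and cost nothing. Clearly
$\lambda(g)\le\|g\|$. By~$(*)$ we have on \emph{every} layer, however
large its alphabet,
\begin{equation}\label{eq:sum}
  \sum_{x\in X_k}\lambda(g@x)\le\lambda(g).
\end{equation}
The thin layers improve this by the factor
\[\eta=1-\frac1{2p+2}.\]
The proof is a form of Grigorchuk's cancellation argument;
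compare~\cite{grigorchuk:p,bartholdi-sunik}.

\begin{lemma}\label{lem:thin}
  Let $k,\dots,k+p$ be the thin layers of a block, and let
  $U=X_k\times\dots\times X_{k+p}$. Then for all $g\in G_k$
  \[\sum_{u\in U}\lambda(g@u)\le\eta\,\lambda(g)+\tfrac12\#U.\]
\end{lemma}
\begin{proof}
  To \emph{reduce} an expression means to multiply adjacent $A$-factors,
  multiply adjacent $B$-factors, and drop trivial factors, for as long as
  possible. Let $\mathscr W_0$ consist of one reduced expression for $g$
  with $\lambda(g)$ $B$-factors. For $0\le j\le p$, let $\mathscr W_{j+1}$
  be the family of the reductions of the $W@x$, indexed by
  $W\in\mathscr W_j$ and $x\in X_{k+j}$. Let $n_j$ be the total number of
  $B$-factors in $\mathscr W_j$. By~$(*)$ the $n_j$ do not increase, and
  it suffices to bound $n_{p+1}$.

  The $p+1$ subgroups of order $p$ cover $B$. Choose one, $K$, that
  contains at least $n_0/(p+1)$ of the $B$-factors in $\mathscr W_0$. Let
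  $\kappa_j$ be the number of $B$-factors in $\mathscr W_j$ that lie in
  $K$. Passing to states before reduction changes neither count.
  Multiplying two $B$-factors lowers the total count by at least $1$, and
  the count in $K$ by at most $2$. Therefore
  \begin{equation}\label{eq:kappa}
    \kappa_j\ge\kappa_0-2(n_0-n_j).
  \end{equation}

  Let $i\le p$ be such that $\ker\omega_{k+i+1}=K$. The layer $k+i$ has
  only one non-zero marked letter. By~$(*)$, the states of the members of
  $\mathscr W_i$ have, before reduction, exactly $n_i-\kappa_i$
  $A$-factors in total. Reduction cannot increase this number, and a
  reduced expression has at most one more $B$-factor than it has
  $A$-factors. Using~\eqref{eq:kappa}, we get
  \[n_{i+1}\le n_i-\kappa_i+\#U\le2n_0-n_i-\kappa_0+\#U.\]
  Adding the inequality $n_{i+1}\le n_i$ gives
  \[n_{p+1}\le n_{i+1}\le n_0-\tfrac12\kappa_0+\tfrac12\#U
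    \le\eta\,n_0+\tfrac12\#U,\]
  as required.\qed
\end{proof}

\begin{proposition}\label{prop:growth}
  For every sequence $\mathbf s$ and all $n,J\ge1$, the growth function
  of $G(\mathbf s)$ with respect to $S_0$ satisfies
  \[\log_pv(n)\le4\eta^Jn+8N_J.\]
\end{proposition}
\begin{proof}
  Let $\|g\|\le n$, and let $\Lambda_j$ be the sum of $\lambda(g@u)$ over
  the words $u$ of length $\ell_j$; so $\Lambda_0\le n$. Apply
  \eqref{eq:sum} on the layers of the $j$th block that are not thin, and
  then Lemma~\ref{lem:thin} to each of the resulting states. This gives
  $\Lambda_j\le\eta\Lambda_{j-1}+N_j/2$. Since $N_{j+1}\ge2N_j$, we
  conclude that
  \[\Lambda_J\le\Lambda:=\lfloor\eta^Jn+N\rfloor,\qquad\text{where }N=N_J.\]

  The element $g$ is determined by three pieces of data. The first is the
  translation induced by $g@u$ on $X_k$, for every word $u$ of length
  $k<\ell_J$. As $\#X_k\le2^{\#X_k}$, the number of possibilities is at
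  most
  \[\prod_{k<\ell_J}2^{\#(X_0\times\dots\times X_k)}\le2^{2N}.\]
  The second is the list of the $N$ integers $\lambda(g@u)$ for $u$ of
  length $\ell_J$. Their sum is at most $\Lambda$, so there are at most
  $\binom{\Lambda+N}N\le2^{\Lambda+N}$ such lists. The third consists of
  the states $g@u\in G_{\ell_J}$ themselves. Here we use that a block
  begins with the alphabet $\Z/p$: an element of $G_{\ell_J}$ with
  $\lambda=t$ is a product of $t$ elements of $B_{\ell_J}$ alternating
  with $t+1$ elements of a group of order $p$, so there are at most
  $p^{3t+1}$ of them. The third piece of data thus takes at most
  $p^{3\Lambda+N}$ values.

  Altogether $v(n)\le p^{4\Lambda+4N}$.\qed
\end{proof}

In particular, every $G(\mathbf s)$ has subexponential growth. To make
this quantitative, put
\[\theta(s)=\frac{\log(1/\eta)}{2\log N(s)}\in(0,\tfrac12).\]
Suppose that $\mathbf s$ is non-decreasing. Given a large $n$, let $J$ be
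maximal with $N_J\le\sqrt n$. Then $N(s_{J+1})^{J+1}>\sqrt n$, so
$\eta^{J+1}\le n^{-\theta(s_{J+1})}$, and Proposition~\ref{prop:growth}
yields
\begin{equation}\label{eq:bound}
  \log_pv(n)\le4\eta^{-1}\,n^{1-\theta(s_{J+1})}+8\sqrt n.
\end{equation}

\subsubsection{Choice of the sequence.}
Let $\varepsilon$ be as in Theorem~\ref{thm:1}. The function
\[\varepsilon^*(n)=\sup_{t\ge n}\big(\varepsilon(t)+(\log t)^{-1/2}\big)
  \qquad(n\ge2)\]
is non-increasing and tends to $0$. Set $s_1=1$. For $j\ge1$, set
$s_{j+1}=s_j+1$ if $\theta(s_j+1)\ge\varepsilon^*(4^j)$, and $s_{j+1}=s_j$
otherwise. Then $s_j\to\infty$, and from the first increase on we have
$\theta(s_{j+1})\ge\varepsilon^*(4^j)$.

In~\eqref{eq:bound} we have $4^J\le N_J^2\le n$, and $J\to\infty$ with
$n$. So $\theta(s_{J+1})\ge\varepsilon^*(n)$ for large $n$, and
\[\log_pv(n)\le4\eta^{-1}\,n^{1-\varepsilon(n)}e^{-\sqrt{\log n}}+8\sqrt n
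  =o\big(n^{1-\varepsilon(n)}\big).\]
The group $G=G(\mathbf s)$ is infinite by Lemma~\ref{lem:infinite}, and
steep by Proposition~\ref{prop:steep}. By
Proposition~\ref{prop:criterion} it has all the properties required in
Theorem~\ref{thm:1}, except that we have generated it by three elements
$g_1,g_2,g_3\in S_0$.

\subsubsection{Two generators.}
We use the wreath product embedding of B.~H. and
H.~Neumann~\cite{neumann}. Put $q=p^2\ge4$, and let $H$ be the subgroup
of $G^q\rtimes\Z/q$ generated by the cyclic shift and by
$(g_1,g_2,g_3,1,\dots,1)$. Conjugates of the second generator by powers
of the first have first coordinates $g_1,g_2,g_3$. Hence $H\cap G^q$ maps
onto $G$, and $H$ is infinite.

An element of $H$ of length at most $n$ has coordinates of length at most
$n$ in $G$. This has two consequences. First, the growth function of $H$
is at most $q\,v(n)^q$, and so obeys the required bound. Second, since
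$\Phi^{\ell+2}(H)\le\Phi^\ell(G)^q$, we have
$\sigma_H(\ell+2)\ge\sigma_G(\ell)$. Thus $H$ is steep, and is a
residually finite Engel $p$-group by Proposition~\ref{prop:criterion}.

Changing the generating set multiplies $\log v(n)$ by a bounded factor,
because $v$ is submultiplicative, so the bound holds for all finite
generating sets. This completes the proof of Theorem~\ref{thm:1}.\qed

\subsubsection{Proof of Theorem~\ref{thm:2}.}
The group $H$ and all finite $p$-groups are steep, so condition~3 implies
the other two by Proposition~\ref{prop:criterion}.

Conversely, let $\alpha$ and $\tau$ be the exponent sums of $x$ and $y$
in $w$. If $w$ is an iterated identity of a group, then $1=w(1,h)=h^\tau$
for all its elements $h$. Finite $p$-groups have unbounded exponents. The
group $H$ has infinite exponent too, by Zelmanov's theorem that a
finitely generated, residually finite group of prime power exponent is
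finite~\cite{zelmanov:odd,zelmanov:2}. Either of conditions 1 and~2
therefore forces $\tau=0$. Finally, $w_c(g,1)=g^{\alpha^c}$, and taking
$g$ of order $p$ shows that $p$ divides $\alpha$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Other examples}
The simplest Engel group in the family is $G(1,2,3,\dots)$. Here
$\log N_J=O(J^3)$, and Proposition~\ref{prop:growth} gives
\[\log v(n)\le n\exp\big(-c(\log n)^{1/3}\big)\]
for some $c>0$ and all large $n$.

Sequences that begin with many zeros give approximations of Grigorchuk's
group.
\begin{proof}[of Corollary~\ref{cor:limit}]
  Apply the shortening procedure of Lemma~\ref{lem:short} on $\ell$
  successive layers to an expression with at most $L_\ell$ factors in
  $S_0$. The resulting states have at most one factor each. The
  expression represents the identity if and only if it fixes all words of
  length $\ell$ and all these states are empty. This test depends only on
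  the data of the first $\ell$ layers, together with $\omega_\ell$ and
  $m_\ell$.

  Take $p=2$ and $J$ with $2^{3J}\ge R$, and let $s_j=\max(0,j-J)$. For
  $\ell=3J$ the data just listed are the same for $G(\mathbf s)$ as for
  $\Grig$, and $L_\ell\ge R$. So the two groups have the same relations
  of length at most $R$. The group $G(\mathbf s)$ is an infinite Engel
  $2$-group of subexponential growth, by Lemma~\ref{lem:infinite} and
  Propositions~\ref{prop:criterion}, \ref{prop:steep}
  and~\ref{prop:growth}.\qed
\end{proof}
The same test solves the word problem in $G(\mathbf s)$ whenever
$\mathbf s$ is computable.

Constant sequences give automaton groups. In contrast with the Grigorchuk
and Gupta-Sidki groups, these have Engel elements of large order.
\begin{theorem}\label{thm:automata}
  For every prime power $q=p^e$ with $e\ge1$, there is a finite Mealy
  automaton generating an infinite $p$-group of growth at most
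  $\exp(n^\alpha)$, for some $\alpha<1$ and all large $n$, in which every
  element of order at most $q$ is Engel.
\end{theorem}
\begin{proof}
  Take $\mathbf s=(s,s,\dots)$ and $\ell=s+p+1$. View the words of length
  $\ell$ as the letters of a new alphabet. The data are periodic, so the
  states of the elements of $S_0$ at these letters belong to
  $S_\ell=S_0$. Thus $G=G(\mathbf s)$ is generated by an automaton with
  set of states $S_0$. By~\eqref{eq:bound}, any
  $\alpha\in(1-\theta(s),1)$ bounds the growth as stated.

  By~\eqref{eq:distance}, $L_\ell^{1/\ell}$ tends to infinity with $s$.
  Choose $s$ such that $L_\ell>4^{q\ell}$. By
  Proposition~\ref{prop:steep} we have $\sigma_G(J\ell+1)>L_\ell^J$ for
  all $J$. Since $p\le4^q$, the argument of
  Proposition~\ref{prop:criterion} shows that $G$ is a $p$-group. If
  $h^q=1$ and $c=q(J\ell+1)$, then by Lemma~\ref{lem:descent} the element
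  $E_c(g,h)$ lies in $\Phi^{J\ell+1}(G)$ and has length at most
  $4^c\max(\|g\|,\|h\|)$. For large $J$ this is less than $L_\ell^J$, so
  $E_c(g,h)=1$.\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closing remarks}
In Theorem~\ref{thm:automata} the exponent $\alpha$ that we obtain
approaches $1$ as $q$ grows, and in Theorem~\ref{thm:1} the function
$\varepsilon$ must tend to $0$. For the Engel groups constructed
in~\S\ref{ss:proof}, the latter restriction is not an artefact of the
estimates.
\begin{proposition}\label{prop:lower}
  If $s_j\to\infty$ and $s_j\le s_{j+1}\le s_j+1$ for all $j$, then the
  growth function of $G(\mathbf s)$ satisfies $\log v(n)=n^{1-o(1)}$.
\end{proposition}
\begin{proof}
  Only the lower bound needs proof. Let $v_k$ be the growth function of
  $G_k$, and let $Y\subset X_k$ be the set of marked letters. Consider
  $g\in G_{k+1}$ with $\|g\|\le n$. Lifting its factors as in
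  Lemma~\ref{lem:infinite}, we get $\hat g\in G_k$ of length at most
  $(2m_k+1)n$ that fixes $X_k$, has state $g$ at $0$, and has trivial
  states outside $Y-Y$.

  Let $Z_k\subset X_k$ be a maximal set no two distinct elements of which
  differ by an element of $Y-Y$. Then $\#Z_k\ge\#X_k/(m_{k+1}+1)^2$. Given
  $(g_z)_{z\in Z_k}$, conjugate each $\hat g_z$ by the translation $z$ and
  multiply the results. The product has state $g_z$ at each $z\in Z_k$.
  Hence, for $n\ge1$,
  \[v_k(5m_k\,\#Z_k\,n)\ge v_{k+1}(n)^{\#Z_k}.\]
  Starting from $v_{\ell_J}(1)\ge2$, we get $v(R_J)\ge2^{z_J}$ with
  \[z_J=\prod_{k<\ell_J}\#Z_k,\qquad R_J=z_J\prod_{k<\ell_J}5m_k.\]

  Both $\log z_J$ and $\log R_J$ differ from $\log N_J$ by
  $O\big(\sum_{j\le J}(s_j+1)\log(s_j+2)\big)$. This is $o(\log N_J)$,
  because $\log N_J\ge\log p\cdot\sum_{j\le J}s_j^2$ and $s_j\to\infty$.
  Moreover $\mathbf s$ skips no value, so $\log N(s_{J+1})=o(\log N_J)$.
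  Thus $\log z_J\sim\log R_{J+1}$. For $R_J\le n<R_{J+1}$ this gives
  $\log\log v(n)\ge(1-o(1))\log n$.\qed
\end{proof}

Theorem~\ref{thm:1} is therefore the best growth bound that these groups
can give. In the other direction, a residually finite Engel group is
residually nilpotent, so it is nilpotent if its growth is strictly slower
than $\exp(\sqrt n)$, by the gap theorem of Grigorchuk and
Lubotzky--Mann~\cite{grigorchuk:hilbert,lubotzky-mann}. We do not know
whether a non-nilpotent Engel group can have growth at most
$\exp(n^\alpha)$ for a fixed $\alpha<1$.

Finally, the Engel groups constructed here come from unbounded sequences
$\mathbf s$, and the construction does not provide a finite automaton for
them. It remains to decide whether a finite automaton can generate an
Engel group of intermediate growth.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
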